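\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cp}{cap}

\title{Tunnels and Holes of Extremal Polycubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malen and Rold\'an found the least number of tiles in a polyomino with $h$ holes, and raised the problem of maximizing the homology of polycubes. We prove that the largest first Betti number of a $d$-dimensional polycube with $n$ tiles is $\frac13 2^{d-1}n-\Theta(n^{(d-1)/d})$ when $d=3$ and when $d\ge500$. In the remaining dimensions we determine the leading coefficient up to a factor of $5/4$. We also study the least number of tiles that enclose $h$ holes, which Malen, Manin and Rold\'an showed to be $\frac{d}{d-1}h+\Theta(h^{(d-1)/d})$. Their bounds on the second-order coefficient differ by a factor of order $d$. We reduce this factor to less than $d/(d-1)$, and show that the coefficient tends to $2e$ as $d\to\infty$.
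\end{abstract}

\section{Introduction}

A \emph{$d$-polycube} is a finite union of closed unit cubes of the standard grid in $\mathbb{R}^d$ whose interior is connected. The cubes are its \emph{tiles}, and $|A|$ is the number of tiles of a polycube $A$. We write $\beta_i(A)$ for the Betti numbers over $\Z_2$. A \emph{hole} is a bounded component of the complement, so there are $\beta_{d-1}(A)$ holes. We call $\beta_1(A)$ the number of \emph{tunnels}. The two notions agree in the plane, so the planar extremal problem has two natural extensions.

\begin{definition}
For $d\ge2$, let
\[
g_d(h)=\min_{\beta_{d-1}(A)=h}|A|,\qquad t_d(n)=\max_{|A|=n}\beta_1(A),
\]
where $A$ ranges over $d$-polycubes.
\end{definition}

In \cite{KR}, Kahle and Rold\'an proved that $t_2(n)/n\to1/2$. In \cite{MR}, Malen and Rold\'an determined $g_2(h)$ for every $h$; their formula gives $g_2(h)=2h+2\sqrt{3h}+O(1)$. They closed with the problem of maximizing homology in higher dimensions, and in particular the first and second Betti numbers of $3$-polycubes.

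For the top Betti number, the best previous result is that of Malen, Manin and Rold\'an \cite{MMR}. They proved that the largest number $h$ of holes in a $d$-polycube with $n$ tiles satisfies
\begin{equation}\label{E:MMR}
(1-o(1))(n+h)^{\frac{d-1}{d}}\le\frac{d-1}{d}\,n-h\le(4(d-1)+o(1))\,n^{\frac{d-1}{d}}.
\end{equation}
They suggested that the first inequality could be improved by trading dual cycles against outer perimeter. More recent work treats other surfaces and other kinds of holes, namely hyperbolic polyforms \cite{EPR} and deep holes of polyominoes \cite{BU}. We know of no earlier determination of the growth rate of $t_d(n)$ for any $d\ge3$.

Here we make progress on both problems. Table \ref{Tab} compares the results.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
 & previously & this paper\\ \hline
$\lim t_3(n)/n$ & open & $4/3$\\
$\lim t_d(n)/n$ for $d\ge500$ & open & $2^{d-1}/3$\\
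coefficient of $h^{2/3}$ in $g_3(h)$ & $2.76$ to $15.73$ & $3.48$ to $4.57$\\
coefficient of $h^{(d-1)/d}$ in $g_d(h)$, $d\to\infty$ & about $2$ to $4d$ & tends to $2e$
\end{tabular}
\caption{The earlier bounds for $g_d$ are obtained by inverting (\ref{E:MMR}).}
\label{Tab}
\end{table}

\section{Statement of Main Results}

Constants implied by $O$ and $\Theta$ depend only on $d$. We begin with tunnels.

\begin{theorem}\label{T:tunnels}
If $d=3$ or $d\ge500$, then
\[
t_d(n)=\frac{2^{d-1}}{3}\,n-\Theta\bigl(n^{\frac{d-1}{d}}\bigr).
\]
\end{theorem}

Together with \cite{MMR}, this settles both problems for $3$-polycubes up to a term of the order of the surface area: $n$ cubes can form about $4n/3$ tunnels, or about $2n/3$ holes. For the dimensions not covered by Theorem \ref{T:tunnels} we have a weaker upper bound.

\begin{theorem}\label{T:middle}
For every $d\ge4$,
\[
\frac13\,2^{d-1}n-O\bigl(n^{\frac{d-1}{d}}\bigr)\le t_d(n)\le\frac5{12}\,2^{d-1}(n+1).
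\]
\end{theorem}

To state the result for holes, put
\[
c_d=\frac{d}{d-1}\left(\frac{(2d-1)^{d-1}}{(d-1)!}\right)^{1/d},\qquad
\rho_d=\theta_d\left(\frac{d}{d-1}\right)^{\frac{d-1}{d}},
\]
where $\theta_3=1$ and $\theta_d=1+\frac1{d(2d-1)}$ for $d\ge4$.

\begin{theorem}\label{T:holes}
For every $d\ge3$,
\[
c_d\,h^{\frac{d-1}{d}}-O\bigl(h^{1-\frac{3}{2d}}\bigr)\le g_d(h)-\frac{d}{d-1}\,h\le\rho_d\,c_d\,h^{\frac{d-1}{d}}+O\bigl(h^{\frac{d-2}{d}}\bigr).
\]
\end{theorem}

Bernoulli's inequality gives $\rho_d\le\theta_d(1+1/d)<d/(d-1)$, and Stirling's formula gives $c_d\to2e$. The lower bound also holds for $d=2$, where $c_2=2\sqrt3$ is the true coefficient.

In Section \ref{S:background} we fix terminology and prove the lower bound in Theorem \ref{T:holes}. In Section \ref{S:obstruct} we bound the number of tunnels when $d=3$, and prove the upper bound in Theorem \ref{T:middle}. Section \ref{S:rigid} sharpens this bound for $d\ge500$. The constructions in Section \ref{S:construct} complete all three proofs.

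\section{Background and Preliminary Results}\label{S:background}

\subsection{Basic Definitions and Terminology}

A \emph{cell} is a unit cube centered at a point of $\Z^d$, and we identify it with its center. A \emph{direction} is one of the vectors $\pm e_i$. The \emph{dual graph} of a polycube $A$ joins two tiles when they share a facet. If $A$ has $n$ tiles and its dual graph has $b(A)$ edges, we put $\gamma(A)=b(A)-n+1$. We assume that $n\ge3$, and fix a spanning tree $\T$ of the dual graph. Two tiles are \emph{joined} if they are adjacent in $\T$, and a \emph{leaf} is a leaf of $\T$.

Let $V$ be the set of vertices of tiles, with the $\ell^1$ distance. The \emph{star} $B_y$ of $y\in V$ is the set of tiles containing $y$. For a direction $e$, \emph{side $e$} of $y$ is the set of tiles containing the edge from $y$ to $y+e$. The sides $e$ and $-e$ partition $B_y$. For $u,v\in B_y$, let $\delta(u,v)$ be the number of coordinates in which they differ. They are \emph{antipodal} if $\delta(u,v)=d$. Among any three tiles of a star, some two agree in at least $d/3$ coordinates.

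A \emph{pinch point} is a vertex whose star consists of two antipodal tiles. We write $Z$ for the set of pinch points.

The \emph{pieces} at $y$ are the components of the forest that $\T$ induces on $B_y$, and $k(y)$ is their number. Each tile lies in $2^d$ stars and each edge of $\T$ in $2^{d-1}$ stars. Hence
\begin{equation}\label{E:K}
\sum_{y\in V}k(y)=2^dn-2^{d-1}(n-1)=2^{d-1}(n+1).
\end{equation}

Call $y\in V$ \emph{extreme} if $y+e\notin V$ for some direction $e$. Side $e$ of $y$ is then empty. By the Loomis--Whitney inequality \cite{LW}, the projection of $V$ along some axis has at least $|V|^{(d-1)/d}$ points. So there are at least $n^{(d-1)/d}$ extreme vertices.

\subsection{A Topological Isoperimetric Inequality}

Suppose that $A$ has $h$ holes, and let $p_o(A)$ be the number of facets between $A$ and the unbounded component of its complement. Every hole is bounded by at least $2d$ facets, so $2dn\ge2b(A)+p_o(A)+2dh$. That is,
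\begin{equation}\label{E:facets}
2(d-1)n+2-2dh\ge p_o(A)+2\gamma(A).
\end{equation}
This count is from \cite{KR,MMR}, where $p_o$ and $\gamma$ are then bounded separately. We bound their sum, as suggested in \cite{MMR}.

We use Gromov's anisotropic Sobolev inequality \cite{Gr}. If $W\subset\mathbb{R}^d$ is a symmetric convex body with support function $\sigma$, then every compactly supported Lipschitz function $F$ satisfies
\begin{equation}\label{E:sob}
\int\sigma(\nabla F)\ge d\,\vol(W)^{1/d}\,\|F\|_{d/(d-1)}.
\end{equation}

\begin{lemma}\label{L:iso}
Let $w_d=2^d(d-1)^{d-1}/(d-1)!$. If $1\le M\le n+h$, then
\[
p_o(A)+\gamma(A)\ge d\,w_d^{1/d}M^{\frac{d-1}{d}}-O\bigl(M^{1-\frac3{2d}}\bigr).
\]
\end{lemma}

\begin{proof}
Let $W$ be the convex hull of $[-1,1]^d$ and the points $\pm(d-1)e_i$. Its support function is
\[
\sigma(\xi)=\max\{\|\xi\|_1,\ (d-1)\|\xi\|_\infty\}.
\]
It contains the simplex with vertices $0$, $(1,\dots,1)$ and $\frac{d-1}{j}(e_1+\dots+e_j)$ for $1\le j<d$. This simplex has volume $w_d/(2^dd!)$. Its images under the signed permutations of the coordinates have disjoint interiors, so $\vol(W)\ge w_d$.

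Let $\bar A$ be $A$ with its holes filled. For $\lambda\ge1$, put $Q=x+[0,\lambda]^d$ and $Q^+=x+[-2,\lambda+2]^d$, and define $F(x)=\lambda^{-d}\vol(\bar A\cap Q)$. Let $p(x)$ count the facets of $\partial\bar A$ contained in $Q^+$. Let $\gamma(x)$ count the dual edges outside $\T$ whose facets are contained in $Q^+$. We claim that, almost everywhere,
\begin{equation}\label{E:window}
\lambda^d\sigma(\nabla F(x))\le p(x)+\gamma(x).
\end{equation}
The derivative $\lambda^d\partial_iF$ is the difference of the areas of $\partial\bar A\cap Q$ facing $-e_i$ and $e_i$. Thus $\lambda^d\|\nabla F\|_1\le p(x)$. Let $U$ be the set of cells of $\bar A$ whose upper facet, the one facing $e_1$, lies in $\partial\bar A$ and meets $Q$. These cells are tiles of $A$. By symmetry, it remains to prove that $(d-1)|U|\le p(x)+\gamma(x)$.

Take $v\in U$ and a direction $e\ne\pm e_1$. Unless $v+e\in U$, we assign to $(v,e)$ a facet of $\partial\bar A$ in $Q^+$ as follows.
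\begin{itemize}
\item If $v+e\notin\bar A$, take the facet between $v$ and $v+e$.
\item If $v+e$ and $v+e+e_1$ are in $\bar A$, take the facet between $v+e+e_1$ and $v+e_1$.
\item Otherwise take the upper facet of $v+e$, which does not meet $Q$.
\end{itemize}
Each rule uses a facet at most once. For the third rule, this is because the cells whose upper facets meet $Q$ form a box. So each facet is used at most twice, and the upper facets of $U$ are not used. If $U$ spans $b(U)$ dual edges, then
\[
2(d-1)|U|\le2b(U)+2(p(x)-|U|).
\]
Since $b(U)\le|U|+\gamma(x)$, this proves (\ref{E:window}).

Integrating gives $\int\sigma(\nabla F)\le(1+4/\lambda)^d(p_o+\gamma)$. A translation by a vector in $[0,\lambda]^d$ moves volume at most $\lambda p_o$ out of $\bar A$, so $\int_{\bar A}(1-F)\le\lambda p_o$. As $F^{d/(d-1)}\ge1-2(1-F)$, we get $\int F^{d/(d-1)}\ge M-2\lambda p_o$. We may assume that $p_o\le d\,w_d^{1/d}M^{(d-1)/d}$. The lemma then follows from (\ref{E:sob}) with $\lambda=M^{1/(2d)}$.
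\end{proof}

\begin{proof}[\textbf{Proof of the lower bound in Theorem \ref{T:holes}}]
By (\ref{E:facets}) we have $n\ge dh/(d-1)$. Apply Lemma \ref{L:iso} with $M=(2d-1)h/(d-1)$, substitute in (\ref{E:facets}), and divide by $2(d-1)$.
\end{proof}

\section{Obstructions to Tunnels}\label{S:obstruct}

\subsection{Dimension Three}

In dimension three it is enough to examine one star at a time.

\begin{lemma}\label{L:three}
Every $3$-polycube with $n$ tiles has $\beta_1\le\frac43n+\frac83-\frac1{24}n^{2/3}$.
\end{lemma}

\begin{proof}
We use the standard Morse argument for cell complexes (see \cite{BB}). Build $A$ in the order of a generic linear function, adding with each vertex $y$ the faces of which it is the highest vertex. These are faces of the lowest cell $q$ containing $y$. They form a cone over a subcomplex of a triangle, the link of $y$ in $q$. If this subcomplex has $m(y,q)$ components, then $\beta_1-\beta_0$ increases by at most $m(y,q)-1$. Summing over the eight sign patterns of the linear function gives
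\[
8(\beta_1-1)\le\sum_y\nu(y),\qquad\text{where }\nu(y)=\sum_{q\ni y}\bigl(m(y,q)-1\bigr).
\]

Identify the cells containing $y$ with $\{0,1\}^3$, and write $B=B_y$. If $q\in B$, then $m=1$. If $q\notin B$ has no neighbor in $B$, then $m$ is the number of tiles of $B$ at distance two from $q$. If $q\notin B$ has a neighbor in $B$, then $m\le2$. In this last case $m=2$ exactly when the neighbor is unique and its antipode is in $B$.

Let $\kappa$ be the number of components of the dual graph on $B$. We claim that
\begin{equation}\label{E:local}
3\nu\le10\kappa-|B|,
\end{equation}
with strict inequality if $y$ has an empty side.

Suppose that $\kappa\ge2$. If some $m(y,q)=3$, then $B$ consists of three tiles at mutual distance two, and $\nu=2$. Otherwise $\nu\le8-|B|$, so $3\nu\le24-3|B|\le20-|B|$. Equality needs $|B|=2$ and $\nu=6$. Two tiles at distance two give $\nu=2$, so equality occurs only at a pinch point.

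Suppose that $\kappa=1$, and that some $q\notin B$ has no neighbor in $B$. Then $B$ consists of one tile and $j\le3$ of its neighbors, and $\nu=j-1$. So (\ref{E:local}) holds, with equality only for $j=3$, when no side is empty.

In the remaining case $\nu$ counts the cells with $m=2$. If there are none, (\ref{E:local}) is strict. If there is one, we may take it to be $000$, with $100,011\in B$ and $010,001\notin B$. No side is empty. Up to symmetry, $B$ is either $\{100,110,111,011\}$, with $\nu=2$, or this set together with $101$, with $\nu=1$. This proves the claim.

Now sum (\ref{E:local}), using $\kappa\le k$, equation (\ref{E:K}) and the count of extreme vertices. We get $24(\beta_1-1)\le40(n+1)-8n-n^{2/3}$.
\end{proof}

\subsection{Counting Tunnels at Vertices}

From here to the end of Section \ref{S:rigid}, let $d\ge4$. Order the pieces at each vertex $y$ as $X_1,\dots,X_k$. If $k\ge3$, do this so that at least $d/3$ sides meet both $X_1$ and $X_2$. For $i\ge2$, let $s_i$ be the number of sides that meet both $X_i$ and $X_1\cup\dots\cup X_{i-1}$. Put
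\[
\mu(y)=\sum_{i=2}^k2^{-s_i}.
\]
An axis fails to contribute to $s_i$ only if it separates $X_i$ from all earlier pieces, and this happens for at most one $i$. Therefore
\begin{equation}\label{E:s}
\text{at most one $i$ has $s_i<d/2$,}\qquad\text{and $s_i=0$ only if $y\in Z$.}
\end{equation}

\begin{lemma}\label{L:hom}
We have $\beta_1(A)\le\sum_y\mu(y)$.
\end{lemma}

\begin{proof}
Let $\tilde A$ be obtained from disjoint copies of the tiles by gluing along the facets that correspond to edges of $\T$. It is contractible, and its vertices over $y$ are the pieces at $y$. Let $K_*$ be the kernel of the surjection from the cellular chains of $\tilde A$ to those of $A$. The long exact sequence embeds $H_1(A)$ in $K_0/\partial K_1$, and $\dim K_0=\sum_y(k(y)-1)$.

Choose one direction on each axis at random, and call it \emph{downward}. Suppose that a downward side $e$ of $y$ meets $X_i$ and an earlier piece $X_j$. The two corresponding lifts of the edge from $y$ to $y+e$ add up to an element of $K_1$. Its boundary is $X_i+X_j$ plus vertices over the lower point $y+e$. Taking one such boundary for each pair $(y,i)$ gives a triangular, hence independent, system. So $\beta_1(A)$ is at most the number of pairs $(y,i)$ with $i\ge2$ for which there is no such side. This event has probability at most $2^{-s_i}$.
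\end{proof}

Define the \emph{capacity} of a vertex by $\cp(y)=k(y)-3\mu(y)$. It equals $-1$ at a pinch point. By (\ref{E:K}) and Lemma \ref{L:hom},
\begin{equation}\label{E:cap}
3\beta_1(A)\le2^{d-1}(n+1)+|Z|-\sum_{y\notin Z}\cp(y).
\end{equation}
Our aim is to place each pinch point at a neighboring vertex without exceeding the capacities.

\subsection{Placing the Pinch Points}

A tile is \emph{exposed} at $y$ if it is the only tile on some side of $y$. We use three immediate facts.
\begin{itemize}
\item If $B_y$ contains two antipodal tiles, no other tile is exposed.
\item If both sides on one axis contain exactly one tile, then $|B_y|=2$.
\item A tile $u$ that is alone on side $e$ can be joined within $B_y$ only to $u-e$. If it is, then it is alone on no other side.
\end{itemize}

Let $z\in Z$ be adjacent to $y$. Exactly one tile contains the edge $zy$. We call it the \emph{tile of $z$ at $y$}; it is exposed at $y$. We say that $y$ \emph{supports} $z$ if this tile is not a piece by itself at $y$. The supports of $z$ are the vertices $z+e$ for which a tile $u\in B_z$ is joined to $u+e$. So $z$ has at least two supports, and exactly two if and only if both its tiles are leaves. Pinch points supported by $y$ have distinct tiles at $y$. A vertex with one piece and at least two tiles supports every adjacent pinch point.

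Two pinch points $z_1,z_2$ \emph{cross at $y$} if they are adjacent to $y$ along different axes and their tiles $u_1,u_2$ at $y$ satisfy $0<\delta(u_1,u_2)<d$. This number is the \emph{width} of the crossing. In this situation $y\notin Z$.

\begin{lemma}[Crossing Lemma]\label{L:cross}
If $z_1,z_2$ cross at $y$, then they cross with the same width at the opposite corner $y'=z_1+z_2-y$. Their tiles at $y'$ are the other tiles $u_1',u_2'$ of $z_1,z_2$.
\end{lemma}

\begin{proof}
Take $y=(\frac12,\dots,\frac12)$, $z_1=y+e_1$ and $z_2=y+e_2$. Since $u_1$ and $u_2$ are alone on these sides, there are $\alpha_1,\alpha_2\in\{0,1\}^{d-2}$ with
\begin{equation}\label{E:coords}
u_1=(1,0,\alpha_1),\quad u_2=(0,1,\alpha_2),\quad u_1'=(2,1,\bar\alpha_1),\quad u_2'=(1,2,\bar\alpha_2),
\end{equation}
where the bar exchanges $0$ and $1$. Both statements can be read off from this.
\end{proof}

Fix $R\in\{d-1,\,2d/3\}$, and say that two pinch points are \emph{linked at $y$} if they cross there with width at most $R$. Process the axes in a uniformly random order, one per stage. At a given stage, a neighbor $y$ of an unplaced pinch point $z$ along the current axis is \emph{available} to $z$ in either of two cases:
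\begin{itemize}
\item $y$ supports $z$;
\item $z$ is linked at $y$ to a pinch point that was not placed at an earlier stage.
\end{itemize}
Every unplaced $z$ with an available neighbor is placed at one. Supports take precedence, and any remaining tie is broken by a fair coin.

Each pinch point is eventually placed at a vertex outside $Z$. If $L_R(y)$ is the expected number placed at $y$, then $\sum_{y\notin Z}L_R(y)=|Z|$.

Suppose that the supports of $z$ lie on $m(z)$ axes. For a support $y$, put $\pi(z,y)=1/m(z)$ if it is the only support on its axis, and $\pi(z,y)=1/(2m(z))$ otherwise. Then $z$ is placed at $y$ with probability at most $\pi(z,y)\le1/2$. In particular, if $k(y)=1$ or no pair is linked at $y$, then
\begin{equation}\label{E:pi}
L_R(y)\le\sum_{z\text{ supported by }y}\pi(z,y).
\end{equation}

\begin{lemma}[Placement Lemma]\label{L:place}
Let $y\in V\setminus Z$.
\begin{enumerate}
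\item[(a)] The pinch points placed at $y$ have distinct tiles at $y$, no two are linked at $y$, and there are at most two of them.
\item[(b)] Suppose that $B_y$ does not consist of two one-tile pieces. Then $L_R(y)\le1$, unless at least three tiles are exposed at $y$ and some crossing at $y$ has width greater than $R$. In particular, $L_{d-1}(y)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $z$ is placed at $y$, and that $z_2$ is linked to $z$ at $y$ and was not placed earlier. By the Crossing Lemma, the opposite corner is available to $z_2$ at this stage. So $z_2$ is placed now, along an axis that does not lead to $y$. Thus no two linked points are placed at $y$.

Suppose that $z$ and $z^*$ have the same tile at $y$ and are both placed there. They lie on different axes, so we may assume that $z$ is placed first. Neither is supported by $y$. Hence $z^*$ is linked at $y$ to some $z_2$ that is still unplaced after the stage of $z$. If $z_2$ is on the axis of $z$, then $y$ was available to it at that stage. If not, $z_2$ is linked to $z$. In both cases $z_2$ was placed at that stage, a contradiction.

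So the tiles are distinct, and if $|B_y|\ge3$ they pairwise differ in more than $R\ge2d/3$ coordinates. There are at most two of them.

(b) If $B_y$ is a single piece with at most two tiles, use (\ref{E:pi}). So let $|B_y|\ge3$. Then no two adjacent pinch points are on the same axis. Suppose that at most two tiles are exposed. If there are two and $\delta\le R$ for them, then (a) allows only one point at $y$. Otherwise no pair is linked at $y$, and (\ref{E:pi}) gives $L_R(y)\le1$. If three tiles are exposed, then $B_y$ has no antipodal pair. Any two points placed at $y$ therefore cross, with width greater than $R$.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bound in Theorem \ref{T:middle}}]
Let $K=2^{d-1}(n+1)$. By the Placement Lemma, $L_{d-1}(y)\le k(y)$ for all $y\notin Z$. Summing gives $|Z|\le K-2|Z|$. By (\ref{E:s}), $\mu(y)\le k(y)/4$ for $y\notin Z$. Lemma \ref{L:hom} now gives
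\[
\beta_1(A)\le|Z|+\frac{K-2|Z|}{4}\le\frac{5K}{12}.\qedhere
\]
\end{proof}

\section{Rigidity in High Dimensions}\label{S:rigid}

Throughout this section $d\ge500$. Put
\[
L=\tfrac15L_{d-1}+\tfrac45L_{2d/3},\qquad\eta=\frac1{2d^2}.
\]
A vertex $y\notin Z$ is \emph{loose} if $L(y)\le\cp(y)-\eta k(y)$. It is \emph{long} if $k(y)=1$ and some crossing at $y$ has width greater than $2d/3$. We show that $L$ can exceed the capacity only at long vertices, and then that loose vertices outnumber these by an exponential factor.

\subsection{Loose Vertices}

A \emph{hinge} is a vertex with two pieces $\{w\}$ and $\{\bar w,p\}$, where $\bar w$ is antipodal to $w$. Its capacity is $1/2$. Only $w$ and $\bar w$ can be exposed, so there is no crossing at a hinge. It supports at most one pinch point, whose tile is $\bar w$.

\begin{lemma}\label{L:loose}
Every vertex $y\notin Z$ with $k(y)\ge2$ is loose or a hinge. Moreover, $L(y)\le\cp(y)$ unless $y$ is long, in which case $L(y)\le\cp(y)+1$.
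\end{lemma}

\begin{proof}
The second statement holds at hinges by (\ref{E:pi}), and at vertices with $k=1$ by the Placement Lemma. We prove the first, recalling that $L\le2$ everywhere.

\emph{Case 1: $k\ge4$.} By (\ref{E:s}), $\cp\ge k-\frac32-3k2^{-d/2}\ge2+\eta k$.

\emph{Case 2: $k=3$.} Here $\cp\ge3-3\cdot2^{-s_3}-3\cdot2^{-d/3}$ and $s_3\ge1$. If at most two tiles are exposed, then $L\le1$, which suffices. Otherwise there are three exposed tiles, on different axes. Split $B_y$ into the parts $X_1\cup X_2$ and $X_3$. At least two of the exposed tiles lie in a part with more than one tile. If such a tile is alone on side $e$, then side $-e$ meets both parts. So $s_3\ge2$, and $\cp\ge\frac94-3\cdot2^{-d/3}$.

\emph{Case 3: $k=2$ and $|B_y|\ge3$.} Write $s=s_2$, so that $\cp=2-3\cdot2^{-s}$. If $s=1$, then one piece is a single tile, the other has two tiles, and $y$ is a hinge. If $s\ge4$, then $L_{d-1}\le1$ gives $L\le\frac95<\frac{29}{16}\le\cp$.

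Let $s\in\{2,3\}$. As in Case 2, each supported pinch point contributes a side to $s$, so there are at most $s$ of them. A one-tile piece differs from every other tile of $B_y$ in at least $d-3$ coordinates. So for $R=2d/3$, only supported points are placed at $y$. Hence $L\le s/2\le\cp-\frac18$.

\emph{Case 4: $B_y$ consists of two one-tile pieces.} Suppose that they differ in $\delta<d$ coordinates, so that $\cp=2-3\cdot2^{\delta-d}\ge\frac12$. If $\delta>2d/3$, then $L_{2d/3}=0$ and $L\le\frac25$. Otherwise $\cp\ge2-3\cdot2^{-d/3}$. Choose $u\in B_y$ and a direction $e$ such that $u$ is joined to $u+e$. With probability $1/d$ the axis of $e$ comes first. Every pinch point of $u$ is then placed at a support, and so not at $y$. Hence $L\le2-1/d$, which suffices.
\end{proof}

\subsection{Structure Away from Loose Vertices}

A vertex is \emph{$r$-calm} if there is no loose vertex within distance $r$ of it.

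\begin{lemma}\label{L:calm}
\leavevmode
\begin{enumerate}
\item[(a)] If $z\in Z$ is $3$-calm, then both its tiles are leaves, and each of its supports supports at most two pinch points.
\item[(b)] If $x\in V\setminus Z$ is $5$-calm, then $k(x)=1$ and $x$ supports exactly two pinch points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y$ be a support of $z$. It has one piece or is a hinge. Suppose that it supports $\ell\le d$ pinch points.

If $\ell\ge3$, any two of them cross at $y$. The opposite corner is neither loose nor a hinge, so it has one piece and supports both. Thus each of the $\ell$ points has supports on at least $\ell$ axes. For every value of $\ell$, then, each term in (\ref{E:pi}) is a unit fraction no larger than $1/\max(\ell,2)$. Since $y$ is not loose, all terms equal this bound.

Suppose that $z$ has $t\ge3$ supports. Then $m(z)\ge\max(\ell,2)$ at each of them, so $\pi(z,y)=1/m(z)$ and $m(z)=\max(\ell,2)$ at each of them. No axis carries two supports, so $t=m(z)=\ell$ at each support. By the Crossing Lemma, a support arising from one tile of $z$ gives $t-1$ supports arising from the other. Each tile gives at least one support, so $t\ge2(t-1)$, a contradiction. Hence $t=2$. It follows that $\ell\le2$, because $\ell\ge3$ would give $m(z)\ge3$.

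(b) If $k(x)=1$, the claim follows from (\ref{E:pi}) and (a). It remains to exclude a hinge $x$, with pieces $\{w\}$ and $\{\bar w,p\}$. Since $x$ is not loose, it supports a pinch point. So $\bar w$ is a leaf and $p$ is not.

Choose a tile $w+e$ joined to $w$, in such a way that $e\ne p-\bar w$ or $w+e$ is not a leaf. This is possible because two leaves are never joined. Put $y=x+e$, which is not a pinch point. Side $-e$ of $y$ consists of $w$, together with $p$ if $e=p-\bar w$.

If $y$ were a hinge, it would support a pinch point on the axis of $e$, and this could only be $y+e$. Then $w+e$ would be a leaf and the third tile at $y$ would be $p$, contrary to the choice of $e$. So $k(y)=1$, and $y$ supports two pinch points $z_1,z_2$. Their tiles $u_1,u_2$ at $y$ are leaves. Neither is $p$, and neither is $w$ because $x\notin Z$. So both lie on side $e$. Hence $z_1,z_2$ cross at $y$, and neither is on the axis of $e$. The opposite corner $y'$ has one piece, so the two supports of $z_1$ are $y$ and $y'$.

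Choose the labels so that $f=z_1-y$ is not parallel to $p-\bar w$. The vertex $x+f=z_1-e$ does not support $z_1$, so the other tile $u_1'$ of $z_1$ is a piece by itself there. The tile $w$ is on side $-f$ of $x$, so $\bar w$ and $p$ also contain $x+f$. Therefore $x+f$ is a hinge. As at $x$, the tile antipodal to its one-tile piece is a leaf, and so is $\bar w$. Thus $u_1'=w+2f$. This makes $u_1$ antipodal to $w$ at $y$, so $u_2$ cannot be exposed there, a contradiction.
\end{proof}

We record three consequences for a $7$-calm vertex $x$.
\begin{enumerate}
\item[(C1)] If some tile is a piece by itself at $x$, then $x\in Z$ and that tile is a leaf.
\item[(C2)] If $x\notin Z$, the two pinch points that it supports cross at $x$, unless their tiles are antipodal. They cannot be on the same axis, since $B_x$ would then consist of two joined leaves.
\item[(C3)] If $z_1,z_2$ cross at $x$, then the supports of each are exactly $x$ and the opposite corner.
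\end{enumerate}

\begin{lemma}\label{L:nonleaf}
If a tile $v$ contains a pinch point and is not a leaf, then no vertex of $v$ is $12$-calm.
\end{lemma}

\begin{proof}
For a vertex $x$ of $v$, let $E(x)$ be the set of directions $e$ such that $v+e\in B_x$ is joined to $v$. Since $v$ contains a pinch point, it is never joined to both $v+e$ and $v-e$. So for $e\in E(x)$, the point $x-e$ is a vertex of $v$ with $E(x-e)=E(x)\setminus\{e\}$.

Suppose that $x$ is $12$-calm. If $e\in E(x)$ and $v+e$ is a leaf, then $x+e\in Z$ by (C1). There are at most two such $e$. Moving at most twice, we may assume that there are none and that $x$ is $10$-calm. If $|E(x)|\le2$, two more moves make $v$ a piece by itself, contrary to (C1). So $|E(x)|\ge3$.

Let $e\in E(x)$. The vertices $x$ and $x\pm e$ each have one piece, because each lies in a tile that is not a leaf. So the path in $\T$ between two tiles on side $e$ stays on that side, and likewise for side $-e$. Side $e$ is therefore the branch of the tree $B_x$ that leaves $v$ through $v+e$. It follows that
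\begin{equation}\label{E:partition}
\text{the sides $e\in E(x)$ partition $B_x\setminus\{v\}$.}
\end{equation}
The same argument applies at each vertex $x-e$ with $e\in E(x)$.

Since there are at least three sides in (\ref{E:partition}), $B_x$ has no antipodal pair. By (C2), two pinch points $z_1,z_2$ cross at $x$. Let the tile $u_1$ of $z_1$ lie on side $e\in E(x)$. Both sides $\pm e$ contain a tile that is not a leaf, so neither $z_i$ is on this axis. By (C3), $z_1-e$ does not support $z_1$. By (C1) it is a pinch point, and its tiles are the leaves $u_1'$ and $u_1-2e$. The leaf $u_1-2e$ contains $x-e$. Like $u_1$, it lies on none of the sides in $E(x)\setminus\{e\}$. This contradicts (\ref{E:partition}) at $x-e$.
\end{proof}

\subsection{Long Vertices and the Upper Bound in Theorem \ref{T:tunnels}}

Let $\mathcal L$ be the set of long vertices, and let $\Lambda$ be the sum of $k(y)$ over all loose vertices.

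\begin{lemma}\label{L:long}
We have $|\mathcal L|\le\eta\Lambda/2$.
\end{lemma}

\begin{proof}
Choose a root for $\T$. For each $y\in\mathcal L$, fix a crossing $z_1,z_2$ of width greater than $2d/3$, and let $\tau$ be the tile of $B_y$ nearest to the root. Wherever $u_1$ and $u_2$ differ, one of them differs from $\tau$. So we may assume that $u_1$ differs from both $u_2$ and $\tau$ in more than $d/3$ coordinates.

Use the coordinates (\ref{E:coords}), and let $I$ be the set of these coordinates other than the first two. The path from $u_1$ to $\tau$ lies in $B_y$ and begins with $u_1-e_1$. For $S\subseteq I$, let $x_S$ be the vertex of $u_1$ that differs from $z_1$ exactly in the coordinates in $S$.

We first show that if $x=x_S$ is $12$-calm, then $x\in Z$ and $x-e_1$ is long. By Lemma \ref{L:nonleaf}, $u_1$ is a leaf. So it is a piece by itself at $x$, and $x\in Z$ by (C1). Let $a$ be the other tile of $x$.

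The vertex $x'=x+e_2$ lies in $a$. It also lies in $u_2'$, because $u_2'$ agrees with $u_1$ on $I$. The cell antipodal to $a$ at $x'$ is $u_1+2e_2=(1,2,\alpha_1)$. This cell contains $z_2$ and is neither $u_2$ nor $u_2'$, so it is not a tile. Hence $x'\notin Z$, and by (C2) $x$ crosses some pinch point $x'+e$ at $x'$. By (C3) the supports of $x$ are $x'$ and $x+e$. But $x-e_1$ is a support, so $e=-e_1$. The tile of $x'-e_1$ at $x'$ is then $u_2'$, and $\delta(a,u_2')=\delta(u_1,u_2)$. By the Crossing Lemma and Lemma \ref{L:calm}(b), $x-e_1$ is long.

Next, a vertex $x$ arises as $x_S$ from at most $d\,k(x)$ pairs $(y,S)$. Indeed, $u_1$ is the tile nearest to the root in its piece at $x$, so there are at most $k(x)$ choices for it. There are at most $d$ choices for the number $j$ of axes used by the path from $u_1$ to $\tau$. These are the first $j$ axes used by the path from $u_1$ to the root. On each of them, the first step along that axis determines the coordinate of $y$. On all other axes, $y$ agrees with $x$.

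Every $x_S$ is within distance $12$ of a loose vertex or is a pinch point adjacent to a long vertex. Vertices that are not loose have $k\le2$. Since $|I|\ge d/3-2$, we obtain
\[
2^{d/3-2}\,|\mathcal L|\le d\,\bigl(3(2d+1)^{12}\Lambda+4d\,|\mathcal L|\bigr).
\]
For $d\ge500$ we have $2^{d/3-2}\ge4d^2+12d^3(2d+1)^{12}$, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bound in Theorem \ref{T:tunnels}}]
The case $d=3$ is Lemma \ref{L:three}. For $d\ge500$, Lemmas \ref{L:loose} and \ref{L:long} give
\[
|Z|=\sum_{y\notin Z}L(y)\le\sum_{y\notin Z}\cp(y)+|\mathcal L|-\eta\Lambda\le\sum_{y\notin Z}\cp(y)-\frac{\eta\Lambda}2.
\]
By (\ref{E:cap}), $3\beta_1(A)\le2^{d-1}(n+1)-\eta\Lambda/2$.

It remains to show that no extreme vertex is $12$-calm, for then $\Lambda\ge(2d+1)^{-12}n^{(d-1)/d}$. Suppose that $y$ is $12$-calm and $y+e\notin V$. Side $e$ is empty, so $B_y$ has no antipodal pair. By (C2), two pinch points $z_1,z_2$ cross at $y$, and neither is on the axis of $e$. By (C3) and (C1), $z_1+e$ is a pinch point. All neighbors of a pinch point lie in $V$, and $y+e$ is one of them. This is a contradiction.
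\end{proof}

\section{Constructions}\label{S:construct}

\subsection{Polycubes with Many Tunnels}

Let $d\ge3$. Call a cell a \emph{hub} if it lies in the lattice $(4\Z)^2\times(2\Z)^{d-2}$ or in its translate by $(2,2,1,\dots,1)$. For each hub $c$, take the six tiles
\[
c,\qquad c+e_3,\qquad c\pm e_1,\qquad c\pm e_2.
\]
They form straight lines in the direction $e_3$, with four leaves attached at every second tile.

Consider the vertex $(\frac32,\frac12,\dots,\frac12)$ of the leaf $e_1$. The cells containing it have first two coordinates $(1,0)$, $(2,1)$, $(1,1)$ or $(2,0)$. In the first case the only tile is $e_1$, and in the second it is $(2,1,1,\dots,1)$. In the last two cases there are none. So this vertex is a pinch point. By symmetry, so are all $2^{d-1}$ outer vertices of every leaf. There are thus $4\cdot2^{d-1}/2=2^d$ pinch points for every six tiles.

\begin{proof}[\textbf{Proof of the lower bounds in Theorems \ref{T:tunnels} and \ref{T:middle}}]
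Restrict this pattern to a cube of side $N$, and fill the boundary layer of the cube. Every line reaches this layer, so we get a polycube. Given $n$, take $N$ maximal such that it has at most $n$ tiles. Attach a straight row of $O(N^{d-1})$ tiles on the outside to reach exactly $n$. The result has $2^{d-1}n/3-O(n^{(d-1)/d})$ pinch points.

Splitting every pinch point into two points leaves a connected space, since the interior is connected. Gluing each pair back increases $\beta_1$ by one. So $\beta_1\ge|Z|$.
\end{proof}

\subsection{Cross-Polytopes with Many Holes}

For the interior we use the pattern of \cite{MMR}: a checkerboard in which the columns over a perfect Lee code \cite{GW} are filled. In \cite{MMR} this pattern is enclosed in a solid cubical shell. We instead cut it to a cross-polytope, where the checkerboard encloses its own holes, and connect the columns with few extra tiles.

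Let $d\ge3$ and $q=2d-1$. Write cells as $(x,t)\in\Z^{d-1}\times\Z$, and let $\|x\|$ be the $\ell^1$ norm. Put $\phi(x)=\sum_iix_i\bmod q$, and call the elements of $\Gamma=\ker\phi$ \emph{codewords}. Every $x$ is within distance one of a unique codeword, namely $x-f(\phi(x))$, where $f(0)=0$ and $f(\pm i)=\pm e_i$. Let
\[
D=\{x:\|x\|\le N\},\qquad |D|=\frac{(2N)^{d-1}}{(d-1)!}+O(N^{d-2}).
\]

\medskip\noindent\textbf{Columns.} The \emph{column} over $x\in D$ consists of the cells with
\[
\|x\|-N-2\omega(x)\le t\le N-\|x\|.
\]
The function $\omega$ serves to adjust the number of holes. It is obtained from zero by adding $1$ at one point at a time, running through $D$ in order of decreasing norm, for a bounded number of rounds. The tops of adjacent columns differ by exactly one, and so do their bottoms. Call a cell \emph{even} if $\|x\|+t\equiv N\pmod2$. Both ends of each column are even.

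Fill all even cells of the columns. Over each codeword, fill the whole column and one more cell at each end, and call the result a \emph{spine}. If $\|x\|<N$, then every even cell over $x$ is in, or adjacent to, the spine of the nearest codeword. Every unfilled cell of such a column is a hole.

Suppose that the column over a codeword $w$ has $m$ even cells. The columns over $w+e_i$ and $w-e_i$ then have $2m$ even cells together. This can fail only near a coordinate hyperplane, near the boundary of $D$, or near the level where $\omega$ changes. That affects $O(N^{d-2})$ codewords, each by $O(1)$. For any other codeword, the $q$ columns nearest to $w$ account for $2dm+1$ tiles and $(2d-2)(m-1)$ holes. They therefore contribute $2d+1$ to $n-\frac d{d-1}h$.

\medskip\noindent\textbf{Joints.} Fix an open orthant of $\Z^{d-1}$, with signs $\epsilon_1,\dots,\epsilon_{d-1}$. The code is symmetric under $x\mapsto-x$, so we may assume that $\epsilon_1=1$. A \emph{joint} is a tile placed just above the column over a point $x$ of the orthant with $\phi(x)=-1$. It is adjacent to the top cells over $x$ and over each $x-\epsilon_ie_i$. Put
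\[
v_0=e_1,\qquad v_i=e_{i+1}-e_i\quad(1\le i\le d-2),\qquad v_{d-1}=-2e_{d-1}.
\]
The codeword nearest to $x$ is $x+v_0$. The one nearest to $x-e_i$ is $x+v_i$, and the one nearest to $x+e_i$ is $x+v_{i-1}$. So a joint connects $j$ spines, whose indices include $0$, $1$, and one of $i-1,i$ for each $i$. Hence $j\ge(d+1)/2$, and $j=d$ in the positive orthant. For $d=3$ the code is invariant under quarter turns, so by rotating the joints we get $j=3$ in every quadrant.

The vectors $v_i-v_0$ lie in $\Gamma$ and have determinant $\pm q$, so they form a basis of $\Gamma$. A joint can therefore connect any $\Gamma$-translate, inside the orthant, of a set $\{0,w_1,\dots,w_{j-1}\}$, where the $w_i$ belong to a basis. Choose a homomorphism $\psi:\Gamma\to\Z/(j-1)$ with $\psi(w_i)=i$, and place joints for the translates by $\ker\psi$. These translates cover $\Gamma$, and two that differ by $w_{j-1}$ overlap. So every spine is connected by a line of joints to a spine within a bounded distance $C$ of a coordinate hyperplane or of the boundary of $D$.

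Finally, taking $C\ge2$, fill the columns with $\|x\|\ge N-C$, and the top two cells of each column within distance $C$ of a coordinate hyperplane. These cells form a connected set of size $O(N^{d-2})$. The result is a polycube, and its holes are exactly the unfilled cells of the columns.

\begin{proof}[\textbf{Proof of the upper bound in Theorem \ref{T:holes}}]
The construction has
\begin{equation}\label{E:h}
h=\frac{d-1}{q}\cdot\frac{(2N)^d}{d!}+O(N^{d-1})
\end{equation}
holes. Each increment of $\omega$ adds either no hole or one hole, and a full round adds $\Theta(N^{d-1})$. So every large $h$ is attained for some $N$, within a bounded number of rounds.

There are $|D|/q+O(N^{d-2})$ spines. Up to the same error, the number of joints per spine is $1/2$ when $d=3$, and at most $2/(d-1)$ in general. Hence
\[
n-\frac d{d-1}\,h\le\theta_d\,\frac d{d-1}\,|D|+O(N^{d-2}),
\]
where we used $2d+1+\frac1{d-1}=\frac{dq}{d-1}$. By (\ref{E:h}),
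\[
|D|=\left(\frac{q^{d-1}}{(d-1)!}\right)^{1/d}\left(\frac{dh}{d-1}\right)^{\frac{d-1}d}+O\bigl(h^{\frac{d-2}d}\bigr).
\]
Substituting this gives the stated bound.
\end{proof}

\section{Concluding Remarks and Open Problems}

Our results fall short of a complete solution in two ways. First, Theorem \ref{T:tunnels} omits the dimensions $4\le d<500$. We conjecture that $t_d(n)/n\to2^{d-1}/3$ for every $d\ge3$. The threshold has not been optimized. However, Lemmas \ref{L:loose} and \ref{L:long} compare exponential and polynomial functions of $d$, so the smallest dimensions seem to need a different argument.

Second, Theorem \ref{T:holes} does not determine the second-order coefficient of $g_d$ for any fixed $d\ge3$, and we have not shown that it exists as a limit. It would be interesting to find it for $d=3$, and to decide whether the extremal polycubes have a limit shape. The maximum of $\beta_i$ for $1<i<d-1$ is also left open.

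\end{document}
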